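\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Skeleta of simplices in $2k$-manifolds:\\
a direct proof of the Pat\'ak--Tancer bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pat\'ak and Tancer proved that if the $k$-skeleton of the $n$-simplex almost
embeds into a compact PL $2k$-manifold $M$, then
$n\le 2k+1+(k+1)\beta_k(M;\Z_2)$, and that the coefficient $k+1$ can be lowered
to $(k+2)/2$ when the intersection form is alternating. We give a short proof of
both bounds. It consists of one count of crossings, made after straightening the
map near a vertex, and one choice of basis for each bound. It needs no
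obstruction theory, no theorem of van Kampen--Flores or Conway--Gordon--Sachs
type, and no induction.
\end{abstract}

\section{Introduction}

\subparagraph{Motivation.}
Let $\Delta_n^{(k)}$ be the $k$-skeleton of the $n$-simplex. By van Kampen and
Flores~\cite{vK,Fl}, it embeds into $\R^{2k}$ only for $n\le 2k+1$. The main
theorem of Pat\'ak and Tancer~\cite{PT} extends this to $2k$-manifolds. Its proof
has a topological part and an algebraic part, and this note has a goal for each:
\begin{enumerate}[1)]
\item Obtain the topological part from general position alone
  (Proposition~\ref{p:parity}).
\item Replace the induction in the algebraic part by a choice of basis
  (Section~\ref{s:bounds}).
\end{enumerate}

\subsection{The K\"uhnel problem}

\subparagraph{The bounds.}
Generalizing the Heawood inequality, K\"uhnel~\cite{Ku} conjectured that an
embedding of $\Delta_n^{(k)}$ into a $(k-1)$-connected closed $2k$-manifold $M$
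forces
\[
  \binom{n-k-1}{k+1}\le\binom{2k+1}{k+1}\beta_k(M;\Z_2),
\]
where $\beta_k(M;\Z_2)=\dim H_k(M;\Z_2)$. Goaoc et al.~\cite{GMPPTW} bounded $n$
by a linear function of $\beta_k(M;\Z_2)$ whose slope is exponential in $k$. The
theorem below has a slope linear in $k$. In it, an \emph{almost embedding} is a
continuous map under which disjoint simplices have disjoint images, and $\Omega$
is the intersection form on $H_k(M;\Z_2)$.

\begin{theorem}[Pat\'ak and Tancer {\cite[Theorem~1]{PT}}]\label{t:main}
Let $k\ge1$ and let $M$ be a compact PL $2k$-manifold, with or without boundary.
Suppose that there is an almost embedding $f\colon|\Delta_n^{(k)}|\to M$. Then
\begin{enumerate}[$(i)$]
\item $n\le(2k+1)+(k+1)\beta_k(M;\Z_2)$;
\item $n\le(2k+1)+\frac12(k+2)\beta_k(M;\Z_2)$, provided that $\Omega(h,h)=0$
  for every $h\in H_k(M;\Z_2)$.
\end{enumerate}
\end{theorem}

Equality holds in $(i)$ for $K_6$ in $\R P^2$ and for $\Delta_8^{(2)}$ in
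$\mathbb{C}P^2$, and in $(ii)$ for $K_7$ in the torus. For applications to Radon
and Helly numbers, see~\cite[Theorem~2 and Corollary~3]{PT}.

\subparagraph{Related results.}
With more work one can go beyond linear bounds. Dzhenzher and
Skopenkov~\cite{DS} bound $\beta_k(M;\Z_2)$ from below by a quadratic function of
$n$, which improves Theorem~\ref{t:main} when $n$ is large compared with $k$.
Adiprasito~\cite{Ad} treats K\"uhnel's inequality for tame embeddings by means of
face rings. Recently Adiprasito and Hakavuori~\cite{AH} connected face rings with
the van Kampen obstruction. Their applications include Gr\"unbaum's conjecture
for almost embeddings and a crossing inequality for maps into $2k$-manifolds.
Our aim is a simple proof of Theorem~\ref{t:main}, and we claim no new bound.

\subsection{The parity formula}

We identify a simplex with its vertex set and abbreviate $\{y\}\cup\sigma$ to
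$y\sigma$. If $\kappa$ is a set of $k+2$ vertices, then $\partial\kappa$ is a
$k$-sphere in $\Delta_n^{(k)}$, and we write
\[
  [\kappa]:=f_*[\partial\kappa]\in H_k(M;\Z_2).
\]
A \emph{halving} of a set of size $2k+2$ is an unordered partition
$\{\sigma,\tau\}$ into two sets of size $k+1$. As in the earlier proofs, all that
is needed from topology is the following pair of conditions, which were isolated
in~\cite[Proposition~16]{PT}. We prove them from scratch.

\begin{proposition}\label{p:parity}
Let $f$ be as in Theorem~\ref{t:main}.
\begin{enumerate}
\item[{\rm(C1)}] If $\kappa$ and $\kappa'$ are disjoint sets of $k+2$ vertices,
  then $\Omega([\kappa],[\kappa'])=0$.
\item[{\rm(C2)}] If $W$ is a set of $2k+2$ vertices and $y$ is a vertex outside
  $W$, then
  \[
    \sum_{\{\sigma,\tau\}\text{ a halving of }W}\Omega([y\sigma],[y\tau])=1 .
  \]
\end{enumerate}
\end{proposition}

\subparagraph{Comparison with earlier proofs.}
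Pat\'ak and Tancer deduce (C2) from an obstruction in the cohomology of the
deleted product, together with the van Kampen--Flores theorem. They then use
induction on the rank of a bilinear form. Each step deletes vertices, modifies
the form, and verifies (C1) and (C2) again. This takes a further lemma, which
says that the sum in (C2), for an abstract form, depends only on $W\cup\{y\}$.

The closest work, and the shortest earlier proof known to us, is that of Kogan
and Skopenkov~\cite{KS}. They express the sum in (C2) by linking numbers in a
small sphere around $f(y)$, and they quote the higher-dimensional
Conway--Gordon--Sachs theorem~\cite{LS,Ta}. They keep the induction, the modified
form and the further lemma, stated in terms of matrices.

We take from~\cite{KS} the idea of looking near $f(y)$, and we add two
observations. First, an almost embedding can be redrawn at will near a vertex. So
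it is enough to inspect one local picture, and no linking theorem is needed.
Second, the span of the classes $[\kappa]$ has a basis in which all the sets
$\kappa$ share a vertex $v$. A single use of (C2), with $y\ne v$, then gives
$(i)$.

The other ingredients are not new. The local picture is the familiar join of two
boundaries of simplices. The pairing of halvings in Step~3 below also occurs in
the proof of~\cite[Lemma~20]{PT}. Our proof of $(ii)$ carries out the vertex
deletions of~\cite{PT} all at once.

\subparagraph{Organization.}
Section~\ref{s:prelim} states the two standard facts that we use.
Section~\ref{s:parity} contains the proof of Proposition~\ref{p:parity}, and
Section~\ref{s:bounds} that of Theorem~\ref{t:main}. These two sections can be
read in either order. Section~\ref{s:concl} collects some remarks.

\section{Preliminaries}\label{s:prelim}

All homology has coefficients in $\Z_2$.

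\subparagraph{General position.}
A PL map from a finite $k$-complex to the interior of $M$ is in \emph{general
position} if it is injective apart from finitely many double points, each of
which is a transversal crossing at interior points of $k$-simplices. A continuous
map to the interior of $M$ that is a PL embedding on a subpolyhedron can be put
in general position by an arbitrarily small homotopy fixed on that subpolyhedron;
see~\cite[Chapter~IV]{Hu} or~\cite[Chapter~5]{RS}. Disjoint compact sets have
positive distance, so a small enough perturbation of an almost embedding is again
an almost embedding.

\subparagraph{Intersection form.}
The form $\Omega$ is symmetric and bilinear. If two PL $k$-cycles in the interior
of $M$ meet only in finitely many transversal crossings, then the value of
$\Omega$ on their classes is the number of these crossings modulo~$2$;
see~\cite[Chapter~1, \S5.3 and Chapter~2, \S2.7]{Pr}. In particular, by PL
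approximation, $\Omega$ vanishes on two classes represented by singular cycles
with disjoint images. The form may be degenerate if $M$ has a boundary.

\section{The parity formula in a manifold}\label{s:parity}

The idea is visible for $k=1$. Let the four edges from $y$ to $W$ leave $f(y)$
along the four coordinate half-axes. Each of the three halvings of $W$ gives two
triangles through $y$, and for exactly one halving they cross at $f(y)$. Any other
crossing is between two edges at $y$, and it is counted for two halvings.

\begin{proof}[Proof of Proposition~\ref{p:parity}]
Condition (C1) holds because $f(\partial\kappa)$ and $f(\partial\kappa')$ are
disjoint.

For (C2), restrict $f$ to the $k$-skeleton $J$ of the simplex on $W\cup\{y\}$.
The sum depends only on the homotopy class of $f$. By pushing $M$ into its
interior along a collar, we may assume that $f$ avoids $\partial M$.

\emph{Step 1: the local picture.}
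Fix a halving $\{\sigma_0,\tau_0\}$ of $W$. Place $y$ at the origin of $\R^{2k}$,
and realize $\sigma_0$ and $\tau_0$ as $k$-simplices in $\R^k\times\{0\}$ and
$\{0\}\times\R^k$ with barycenters at the origin. Their convex hull $Q$ is a
$2k$-polytope with $y$ in its interior and with boundary
$\partial\sigma_0*\partial\tau_0$. That is, the simplices of $\partial Q$ are the
subsets of $W$ that contain neither $\sigma_0$ nor $\tau_0$. This has two
consequences.
\begin{enumerate}[(a)]
\item The simplices $\sigma_0$ and $\tau_0$ cross once, transversally. The two
  simplices of any other halving are disjoint faces of $Q$.
\item Every subset of $W$ of size at most $k$ is a simplex of $\partial Q$. Hence
  the star $S$ of $y$ in $J$, the union of the simplices containing $y$, is
  realized in $Q$ as the cone over a subcomplex of $\partial Q$. In particular,
  $S\cap\varepsilon Q=\varepsilon S$ for $0<\varepsilon\le1$.
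\end{enumerate}

\emph{Step 2: straightening $f$ near $y$.}
Since $f$ is an almost embedding, the images of the simplices not containing $y$
miss $f(y)$. Choose a PL chart $U$ around $f(y)$ that is disjoint from these
images, and identify $U$ with $\R^{2k}$ so that $f(y)=0$. Take
$0<\varepsilon<\frac12$ with $f(2\varepsilon S)\subseteq U$, and a continuous
function $t\colon|J|\to[0,1]$ that equals $1$ on $\varepsilon S$ and $0$ outside
$2\varepsilon S$. For $x\in2\varepsilon S$, replace $f(x)$ by
$(1-t(x))f(x)+t(x)x$.

The new map is homotopic to the old one. It is still an almost embedding: of two
disjoint simplices, one does not contain $y$, so its image is unchanged and misses
$U$, while the image of the other changes only inside $U$.

Now perturb $f$ into general position, keeping it fixed on $\varepsilon S$. Then
the vertex $y$ is the only preimage of the origin. By compactness and (b), after
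decreasing $\varepsilon$ we have
\begin{equation}\label{e:straight}
  f^{-1}(\varepsilon Q)=\varepsilon S
  \qquad\text{and}\qquad
  f(x)=x\ \text{ for }x\in\varepsilon S .
\end{equation}

\emph{Step 3: counting crossings.}
Let $\sigma\subseteq W$ have $k+1$ elements. By~\eqref{e:straight}, the part of
the cycle $f(\partial(y\sigma))$ in $\varepsilon Q$ is the cone from the origin
over $\partial(\varepsilon\sigma)$. Replace this cone by the flat simplex
$\varepsilon\sigma$, and call the resulting cycle $z_\sigma$. The change takes
place in the convex set $\varepsilon Q$, so $z_\sigma$ represents $[y\sigma]$. We
count the common points of $z_\sigma$ and $z_\tau$, summed over all halvings
$\{\sigma,\tau\}$.

In $\varepsilon Q$ the total is one transversal crossing, by (a).

Outside $\varepsilon Q$, a common point is a double point of $f$, at which a
$k$-face of $y\sigma$ crosses a $k$-face of $y\tau$. These faces share a vertex
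because $f$ is an almost embedding, and that vertex can only be $y$. So the faces
are $y\sigma'$ and $y\tau'$, where $\sigma'$ and $\tau'$ are disjoint $k$-element
subsets of $W$. Let $a$ and $b$ be the two remaining vertices of $W$. The double
point is counted exactly for the halvings $\{a\sigma',b\tau'\}$ and
$\{b\sigma',a\tau'\}$, which are distinct since $k\ge1$. Thus the total outside
$\varepsilon Q$ is even, and the sum in (C2) is $1$.
\end{proof}

\section{The bounds for the K\"uhnel problem}\label{s:bounds}

For each bound we choose a few sets $\kappa_1,\dots,\kappa_s$ and show that, if
too many vertices lay outside them, every term of some sum in (C2) would vanish.

\begin{proof}[Proof of Theorem~\ref{t:main}]
We regard the classes $[\kappa]$ as elements of the quotient of $H_k(M;\Z_2)$ by
the radical of $\Omega$. This space has dimension $r\le\beta_k(M;\Z_2)$, and
$\Omega$ is nondegenerate on it. Recall that there are $n+1$ vertices.

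$(i)$ Fix a vertex $v$. If $v\notin\kappa$, then $\partial\partial(v\kappa)=0$
gives $[\kappa]=\sum_{w\in\kappa}[v\kappa\setminus\{w\}]$. Hence the span of all
the classes $[\kappa]$ has a basis $[\kappa_1],\dots,[\kappa_s]$ with
$v\in\kappa_i$ for every $i$. As $s\le r$, the set
$X=\{v\}\cup\kappa_1\cup\dots\cup\kappa_s$ has at most $1+(k+1)r$ elements. If
$\kappa$ is disjoint from $X$, then by (C1) the class $[\kappa]$ is orthogonal to
this basis, and so to every class $[\kappa']$.

Suppose that $2k+2$ vertices lie outside $X$. Call one of them $y$, and let $W$
consist of the other $2k+1$ together with $v$. In any halving of $W$ one part,
say $\sigma$, avoids $v$, and then $y\sigma$ is disjoint from $X$. So every term
in (C2) vanishes, a contradiction. Therefore
\[
  n+1\le(2k+1)+|X|\le(2k+2)+(k+1)r .
\]

$(ii)$ Take a maximal family $\kappa_1,\dots,\kappa_s$ whose classes are linearly
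independent and pairwise orthogonal, and let $L$ be the span of these classes.
Since $\Omega(h,h)=0$ for all $h$, we have $L\subseteq L^\perp$. Hence
$s\le r-s$, and the set $X=\kappa_1\cup\dots\cup\kappa_s$ has at most
$\frac12(k+2)r$ elements. If $\kappa$ is disjoint from $X$, then
$[\kappa]\in L^\perp$ by (C1), and so $[\kappa]\in L$ by maximality.

Suppose that $2k+3$ vertices lie outside $X$, and use them as $W\cup\{y\}$. All
classes in (C2) then belong to $L$, so every term vanishes, a contradiction.
Therefore
\[
  n+1\le(2k+2)+|X|\le(2k+2)+\tfrac12(k+2)r .\qedhere
\]
\end{proof}

\section{Conclusions}\label{s:concl}

\subparagraph{Scope of the argument.}
The proof gives both bounds with the rank $r$ of $\Omega$ in place of
$\beta_k(M;\Z_2)$, as does the proof in~\cite{PT}. When $M$ is a ball,
Section~\ref{s:parity} alone proves the van Kampen--Flores theorem for
$\Delta_{2k+2}^{(k)}$. The obstruction of~\cite{PT} also applies to other
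$k$-complexes and is used there to construct embeddings. Those results are not
needed for Theorem~\ref{t:main}, and we do not reprove them.

\subparagraph{Beyond linear bounds.}
Our estimates of $|X|$ allow the sets $\kappa_i$ to overlap as little as
possible, and each bound uses only one instance of (C2). Pat\'ak and Tancer
conjectured that (C1) and (C2), used in full and viewed as conditions on an
abstract bilinear form, imply K\"uhnel's inequality~\cite[Conjecture~18]{PT}. The
argument above does not decide this.

\end{document}
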